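\documentclass[letterpaper]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainbound}{Theorem \ref{th:main}}
\newtheorem*{mainindex}{Theorem \ref{th:ct-index}}
\newtheorem*{mainrational}{Corollary \ref{cor:rational}}
\newtheorem*{mainsharp}{Theorem \ref{th:sharp}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ct}{\partial\iota}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Out}{Out}
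\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\hull}{hull}

\begin{document}

\title[Cannon--Thurston fibers for hyperbolic extensions]{A sharp bound on Cannon--Thurston fibers for arbitrary hyperbolic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\to H\to G\to\Gamma\to 1$ be an exact sequence of infinite hyperbolic groups with $H$ torsion-free. We prove that every fiber of the Cannon--Thurston map $\partial H\to\partial G$ has at most $2-2\chi(H)$ points. In particular, the multiplicity is at most $2N$ for every hyperbolic extension of a free group of rank $N$. Dowdall, Kapovich and Taylor obtained this bound for extensions by convex cocompact subgroups of $\Out(F_N)$. For general extensions, Bhattacharyya, Halder, Lazarovich and Mj recently obtained a bound that depends on the geometry of $G$.

Our bound follows from an index inequality for each of Mitra's ending laminations, which also holds when $H$ has torsion. The proof counts connected components in a dendrite and uses no invariant metric. The bound is attained for free groups of rank at least $3$, and for every free product of a free group with one or more closed orientable hyperbolic surface groups.
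\end{abstract}

\subjclass[2020]{Primary 20F65, Secondary 20F67, 20E08, 54F50}

\maketitle

\section{Introduction}

Let $M$ be a closed hyperbolic $3$--manifold fibering over the circle, with fiber an orientable surface of genus $g$. Cannon and Thurston \cite{CT} showed that the circle at infinity of the fiber maps continuously and equivariantly onto the sphere at infinity of $M$. No point of the sphere has more than $4g-2$ preimages, however complicated the monodromy may be. Mitra \cite{MitCT} later constructed such a map for every exact sequence
\begin{equation}\label{eq:ses}
1\longrightarrow H\overset{\iota}{\longrightarrow} G\overset{\pi}{\longrightarrow}\Gamma\longrightarrow 1
\end{equation}
of infinite hyperbolic groups: the inclusion $\iota$ extends continuously to a surjection $\ct\colon\partial H\to\partial G$, the \emph{Cannon--Thurston map}. We write $\deg(y)=\#(\ct)^{-1}(y)$ for $y\in\partial G$. The purpose of this paper is to show that, as in the classical case, $\deg(y)$ is always bounded in terms of the kernel $H$ alone, and to find the best bound.

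Much of the earlier work concerns a free kernel $H=F_N$. Kapovich and Lustig \cite{KL} proved that $\deg(y)\le 2N$ when $G$ is the mapping torus of an atoroidal fully irreducible automorphism. Dowdall, Kapovich and Taylor \cite[Theorem 6.3]{DKT} proved the same bound when $\Gamma\le\Out(F_N)$ is purely atoroidal and \emph{convex cocompact}, meaning that its orbit map to the free factor complex is a quasi-isometric embedding. This hypothesis excludes the mapping tori of reducible atoroidal automorphisms, for which Ghosh \cite{Gho} proved uniform finiteness of the fibers. It also excludes hyperbolic extensions with nonelementary quotient constructed in \cite{Uya,GG}.

Recently Bhattacharyya, Halder, Lazarovich and Mj \cite{BHLM} proved that $\ct$ is uniformly finite-to-one for every sequence \eqref{eq:ses}. They proved the same for trees of hyperbolic spaces, thereby answering a question of Swarup. Their bound comes from counting the points of a sphere whose radius depends on the hyperbolicity constant of the ambient space, so it varies with the extension. Our main result removes this dependence. Here $\chi$ denotes the Euler characteristic.

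\begin{mainbound}
Let $1\to H\to G\to\Gamma\to1$ be an exact sequence of infinite hyperbolic groups with $H$ torsion-free. Then every $y\in\partial G$ satisfies
\[1\le\deg(y)\le 2-2\chi(H).\]
In particular, $\deg(y)\le 2N$ whenever $H$ is free of rank $N$.
\end{mainbound}

Thus the theorem of Dowdall, Kapovich and Taylor holds with no hypothesis on $\Gamma$, and the numbers $2N$ and $4g-2$ are two values of one formula.

We deduce Theorem \ref{th:main} from a stronger statement. Mitra \cite{MitEL} attached to each $z\in\partial\Gamma$ an \emph{ending lamination} $\Lambda_z$ on $H$. If $\deg(y)\ge2$, the points of the fiber over $y$ are joined by leaves of $\Lambda_z$ for exactly one $z$, which we denote $\zeta(y)$ as in \cite{DKT}. Put
\[\Sing_z=\{y\in\partial G:\deg(y)\ge3,\ \zeta(y)=z\},\]
and let $H_y$ be the stabilizer of $y$ in $H$. The kernel of \eqref{eq:ses} is always virtually a free product of free and surface groups, so it has a rational Euler characteristic.

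\begin{mainindex}
Let $1\to H\to G\to\Gamma\to1$ be an exact sequence of infinite hyperbolic groups and let $z\in\partial\Gamma$. Then $H_y$ is finite for each $y\in\Sing_z$, and
\[\sum_{[y]\in\Sing_z/H}\frac{\deg(y)-2}{|H_y|}\le-2\chi(H).\]
\end{mainindex}

In \cite{KL} and \cite{DKT}, the lamination $\Lambda_z$ is identified with the dual lamination of a free isometric action on an $\R$--tree, and the bound then comes from the $\Q$--index theorem of Coulbois and Hilion \cite{CH}. Convex cocompactness is what provides the tree. In general we have only a topological substitute: Field \cite{Fie}, building on work of Bowditch \cite{Bow}, showed that $\partial H/\Lambda_z$ is a dendrite. Our key technical result, Theorem \ref{th:index}, is an index inequality for actions by homeomorphisms on dendrites.

For a free group the idea is as follows. The images of the $2N$ cylinders of $\partial F_N$ of depth one cover the dendrite. We approximate each image from outside by a decreasing sequence of closed sets with finitely many components. Let $\alpha_n$ be the total number of components at stage $n$. The triple overlaps at that stage, suitably counted, number exactly
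\[2N-2+\alpha_n-\alpha_{n+1}.\]
A sequence of positive integers cannot decrease forever, so this number is at most $2N-2$ infinitely often. In the limit it bounds the index, provided that the points with three or more preimages contain no arc. We verify this condition in Section \ref{sec:singular}, using the hyperbolicity of $G$.

The approximation is modeled on the Rips induction of \cite{CH}; see \cite{GH} for related methods for isometric actions of free products, and \cite{GJLL} for the earlier index theory of automorphisms. Section \ref{sec:singular} uses Mosher's quasi-isometric sections \cite{Mos}, whose application to Cannon--Thurston fibers is the main idea of \cite{BHLM}.

\subsection*{Rational points}
A boundary point of a hyperbolic group is \emph{rational} if it is the attracting fixed point $g^\infty$ of an element of infinite order. The following was proved in \cite{KL} and \cite{DKT} for the free group extensions considered there.

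\begin{mainrational}
Let $1\to H\to G\to\Gamma\to1$ be an exact sequence of infinite hyperbolic groups and let $y\in\partial G$ have $\deg(y)\ge3$. Then $y$ is rational if and only if $\zeta(y)$ is rational.
\end{mainrational}

\subsection*{Sharpness}
Kapovich and Lustig \cite{KL} observed that the value $2N$ occurs for every $N\ge3$. We show that the bound is also attained in the presence of surface factors.

\begin{mainsharp}
Let $H=S_1*\dots*S_k*F_r$, where $k\ge1$, $r\ge0$, and each $S_i$ is the fundamental group of a closed orientable hyperbolic surface. Then there are a hyperbolic group $G=H\rtimes\Z$ and a point $y\in\partial G$ with $\deg(y)=2-2\chi(H)$.
\end{mainsharp}

For free groups we also characterize equality in the index inequality (Proposition \ref{prop:equality}). Finally, normality cannot be dropped: for the vertex groups in Swarup's question there is no bound in terms of the subgroup alone, even when it is $F_2$ (Remark \ref{rem:normal}).

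\section{Cannon--Thurston maps and ending laminations}\label{sec:ct}

This section states the results about a sequence \eqref{eq:ses} of infinite hyperbolic groups that we take from the literature. Note that $H$ is nonelementary, since a two-ended normal subgroup of a hyperbolic group has finite index.

Fix left-invariant word metrics on $H$ and $G$, and use the image of the generating set of $G$ to generate $\Gamma$. Then $\pi$ is $1$--Lipschitz. Conjugation gives an action of $G$ on $\partial H$ by homeomorphisms that extends the usual action of $H$. The map $\ct$ of \cite{MitCT} is continuous, surjective and $G$--equivariant; see \cite[Section 2]{DKT}. We write $\partial^2H$ for the space of ordered pairs of distinct points of $\partial H$.

The structure of $H$ is known from JSJ theory. By a \emph{surface group} we mean the fundamental group of a closed hyperbolic surface, orientable or not.

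\begin{theorem}[{see \cite[Theorem A]{LMM}}]\label{th:structure}
The group $H$ has a finite-index subgroup $H_0$ that is a free product of surface groups and a free group.
\end{theorem}

As usual, $\chi(H)=\chi(H_0)/[H:H_0]$.

\begin{definition}[Ending laminations \cite{MitEL}]
Let $z\in\partial\Gamma$ and let $(\gamma_n)_{n\ge0}$ be a geodesic ray from $1$ to $z$. For $h\in H$ of infinite order, consider all pairs $(a,aw)\in H\times H$ such that $w$ is a shortest element of the $H$--conjugacy class of $ghg^{-1}$, for some $n$ and some $g\in\pi^{-1}(\gamma_n)$. Let $\Lambda_{z,h}$ be the set of limits of such pairs in $\partial^2H$, and put $\Lambda_z=\bigcup_h\Lambda_{z,h}$. This set is $H$--invariant and does not depend on the ray.
\end{definition}

\begin{theorem}[{Mitra \cite[Theorem 4.11]{MitEL}}]\label{th:mitra}
Distinct points $p,q\in\partial H$ have the same image under $\ct$ exactly when $(p,q)\in\Lambda_z$ for some $z\in\partial\Gamma$.
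\end{theorem}

\begin{theorem}[{Field \cite[Theorems A and C]{Fie}}]\label{th:field}
For each $z\in\partial\Gamma$, the union of $\Lambda_z$ with the diagonal is an equivalence relation on $\partial H$, and the quotient $D_z$ is a dendrite.
\end{theorem}

We denote the quotient map by $\Q_z\colon\partial H\to D_z$. The group $H$ acts on $D_z$ by homeomorphisms and $\Q_z$ is equivariant. The definition of $\Lambda_z$ will be used only through the next lemma.

\begin{lemma}\label{lem:periodic}
If $(p,q)\in\Lambda_z$, then there are an infinite-order element $h\in H$, integers $n_i\to\infty$, and elements $g_i\in\pi^{-1}(\gamma_{n_i})$ such that $(g_ih^{-\infty},g_ih^{\infty})\to(p,q)$ in $\partial^2H$.
\end{lemma}

\begin{proof}
Choose $h$ and pairs $(a_i,a_iw_i)\to(p,q)$ as in the definition, so that $a_iw_ia_i^{-1}=g_ihg_i^{-1}$ with $\pi(g_i)=\gamma_{n_i}$. Since $p\ne q$ we have $|w_i|\to\infty$, and hence $n_i\to\infty$. Every cyclic permutation of a geodesic word for $w_i$ is geodesic. Repeating this word therefore gives a $|w_i|$--local geodesic through the points $a_iw_i^m$, $m\in\Z$. For large $i$ these paths are uniform quasigeodesics \cite[III.H.1.13]{BH}, with endpoints $g_ih^{-\infty}$ and $g_ih^{\infty}$. Their segments from $a_i$ to $a_iw_i$ meet a fixed ball, so the endpoints converge to $p$ and $q$.
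\end{proof}

\section{Background on dendrites and free products}\label{sec:background}

\subsection{Dendrites}
A \emph{dendrite} is a compact, connected, locally connected metric space $D$ containing no simple closed curve. We use the following standard facts; see \cite[Chapters VIII and X]{Nad}. Any two points $x,x'$ are joined by a unique arc $[x,x']$, which lies in every subcontinuum containing them. Consequently an intersection of subcontinua is connected, and every nonempty $Y\subset D$ lies in a smallest subcontinuum $\hull(Y)$. The diameter of $\hull(Y)$ tends to $0$ uniformly with that of $Y$. We write $b(A)$ for the number of components of a closed set $A\subset D$.

Components can be counted locally once we fix a nonempty subcontinuum $R\subset D$, called the \emph{root}. For $x\notin R$, let $[x,R]$ be the unique arc from $x$ to $R$ that meets $R$ only at its endpoint. A closed set $A$ \emph{continues below} $x$ if it contains a nondegenerate initial subarc of $[x,R]$. A \emph{foot} of $A$ is a point of $A\setminus R$ below which $A$ does not continue.

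\begin{lemma}\label{lem:feet}
Every closed set $A\subset D$ satisfies $b(A)=b(A\cap R)+\#\{\text{feet of }A\}$.
\end{lemma}

\begin{proof}
Let $C$ be a component of $A$. If $C$ meets $R$, then $C\cap R$ is a component of $A\cap R$. Moreover $[x,R]\subset C$ for all $x\in C\setminus R$, so $C$ contains no foot. If $C$ misses $R$, there is a unique arc from $C$ to $R$ meeting them only at its endpoints, and it is a terminal subarc of $[x,R]$ for every $x\in C$. Its endpoint in $C$ is then the only foot of $A$ in $C$.
\end{proof}

\subsection{The boundary of a free product}\label{sec:freeprod}
Let $H=S_1*\dots*S_k*F_r$, where the $S_i$ are surface groups. Then
\begin{equation}\label{eq:chi}
-2\chi(H)=2r+2k-2-2\sum_{i=1}^k\chi(S_i).
\end{equation}
Assume that $d:=2r+k\ge2$. Start with one vertex, attach $r$ loops and $k$ further edges, all of length $1$, and attach to the free end of the $i$th further edge a hyperbolic surface with group $S_i$. The universal cover $X$ of this space is a proper $\mathrm{CAT}(-1)$ space made of edges and hyperbolic planes, and $\partial X=\partial H$.

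Collapsing each plane to a point gives the Bass--Serre tree $T$, on whose edges $H$ acts freely. Choose representatives $v_0,v_1,\dots,v_k$ of the vertex orbits, with stabilizers $H_{v_0}=1$ and $H_{v_i}=S_i$ for $i\ge1$. Let $E(v)$ be the set of oriented edges with origin $v$, and let $\bar e$ be the reverse of $e$. Then $\#E(v_0)=d$. For $i\ge1$ the group $S_i$ acts simply transitively on $E(v_i)$, and we fix $e_i\in E(v_i)$. The set
\[\mathcal E=E(v_0)\cup\{e_1,\dots,e_k\}\]
contains exactly one edge from each orbit of oriented edges. So does $\{\bar e:e\in\mathcal E\}$.

For an oriented edge $e$, let $Z_e\subset\partial H$ be the set of endpoints of rays in $X$ that cross $e$ positively. It is nonempty, open and closed. For a vertex $v$, let $Z_v$ be the boundary circle of the corresponding plane, or the empty set if $H_v=1$. Then
\begin{equation}\label{eq:partition}
\partial H=Z_v\sqcup\bigsqcup_{f\in E(v)}Z_f,\qquad\qquad
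Z_{\bar e}=Z_v\sqcup\bigsqcup_{f\in E(v)\setminus\{e\}}Z_f\quad\text{for }e\in E(v).
\end{equation}
The points of $\partial H$ lying on no circle $Z_v$ correspond bijectively to the ends of $T$. For $i\ge1$, the edges of $E(v_i)$ are attached to the plane along a discrete orbit, so every neighborhood of $Z_{v_i}$ contains $Z_f$ for all but finitely many $f\in E(v_i)$.

\section{The index of a map to a dendrite}\label{sec:index}

Let a hyperbolic group $H$ act by homeomorphisms on a dendrite $D$, and let $\Q\colon\partial H\to D$ be a continuous equivariant surjection. Put $\deg(x)=\#\Q^{-1}(x)$ and $\Sing(\Q)=\{x\in D:\deg(x)\ge3\}$. Following \cite{CH}, define
\[\ind(\Q)=\sum_{[x]\in\Sing(\Q)/H}(\deg(x)-2).\]
Cardinalities and sums of nonnegative terms are allowed to be infinite. We write $t_+=\max\{t,0\}$.

\begin{theorem}\label{th:index}
Let $H=S_1*\dots*S_k*F_r$ be a nonelementary free product of surface groups and a free group, and let $\Q\colon\partial H\to D$ be as above. Suppose that
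\begin{enumerate}
\item[(a)] $\Sing(\Q)$ contains no nondegenerate arc, and
\item[(b)] $H$ acts freely on $\Sing(\Q)$.
\end{enumerate}
Then $\ind(\Q)\le-2\chi(H)$.
\end{theorem}

These hypotheses are in force throughout the section.

\subsection{Localizing the index}
The contribution of a single circle is bounded by the classical area argument.

\begin{lemma}\label{lem:area}
Let $S$ be one of the $S_i$, let $Z=\partial S\subset\partial H$, and put $c(x)=\#(\Q^{-1}(x)\cap Z)$. Then $\sum_{[x]\in D/S}(c(x)-2)_+\le-2\chi(S)$.
\end{lemma}

\begin{proof}
The fibers of $\Q|_Z$ over distinct points $x,x'$ are unlinked. Otherwise $Z$ would contain four arcs with disjoint interiors, each joining a preimage of $x$ to a preimage of $x'$. The image of each would contain $[x,x']$, contradicting (a).

Now take finitely many points $x_j$ in distinct $S$--orbits, and finite sets $C_j\subset\Q^{-1}(x_j)\cap Z$ with $\#C_j\ge3$. By (b), the sets $sC_j$ for $s\in S$ lie in pairwise distinct fibers. The ideal polygons that they span in $\mathbb H^2$ are therefore disjoint, so the polygons spanned by the $C_j$ embed disjointly in $\mathbb H^2/S$. Comparing areas gives $\sum_j(\#C_j-2)\le-2\chi(S)$.
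\end{proof}

This proves Theorem \ref{th:index} when $H$ is a surface group. From now on we assume $2r+k\ge2$ and use the notation of Section \ref{sec:freeprod}. For a vertex $v$ and a point $x\in D$, set
\[\mu_v(x)=\#\{e\in E(v):x\in\Q(Z_e)\},\qquad c_v(x)=\#(\Q^{-1}(x)\cap Z_v).\]
By \eqref{eq:partition} we have $\mu_v(x)+c_v(x)\le\deg(x)$.

We next choose a root $R_i$ for each $v_i$. By (b) the dendrite $D$ is not a point, so by (a) there is $x_0\in D$ with $\deg(x_0)\le2$. Put $R_0=\{x_0\}$, and $R_i=\Q(Z_{v_i})$ for $i\ge1$. Each $R_i$ is an $H_{v_i}$--invariant subcontinuum. If $i\ge1$ and $K\subset D\setminus R_i$ is compact, then $\Q^{-1}(K)$ is covered by finitely many of the disjoint open sets $sZ_{e_i}$, $s\in S_i$. Hence $S_i$ acts properly discontinuously on $D\setminus R_i$, and it acts freely because it is torsion-free. In particular, the quotients
\[U_i=(D\setminus R_i)/H_{v_i},\qquad 0\le i\le k,\]
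are Hausdorff. Define
\[I_0=\sum_{x\in U_0}(\mu_{v_0}(x)-2)_+,\qquad
I_i=\#\big(\Q(Z_{e_i})\cap R_i\big)+\sum_{[x]\in U_i}(\mu_{v_i}(x)-2)_+\quad(i\ge1).\]

\begin{lemma}\label{lem:localize}
We have $\ind(\Q)\le\sum_{i=0}^kI_i-2\sum_{i=1}^k\chi(S_i)$. If $k=0$, then $\ind(\Q)=I_0$.
\end{lemma}

\begin{proof}
Let $x\in\Sing(\Q)$ and let $C\subset\Q^{-1}(x)$ be finite with $\#C\ge3$. Enlarge $T$ by attaching at each vertex $v$ one ray for each point of $C\cap Z_v$. Then $C$ is a set of ends of the enlarged tree. The union of the lines joining these ends is a tree with $\#C$ ends and no vertices of valence one, so the sum of $(\text{valence}-2)$ over its vertices equals $\#C-2$. Its valence at a vertex $v$ of $T$ is at most $\mu_v(x)+c_v(x)$. Letting $C$ exhaust the fiber, we obtain
\[\deg(x)-2\le\sum_{v}(\mu_v(x)+c_v(x)-2)_+.\]
When $k=0$ this is an equality: given finitely many vertices with $\mu_v(x)\ge3$, we can choose $C$ so that each of them has valence exactly $\mu_v(x)$.

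Sum over the orbits in $\Sing(\Q)$. By (b), the right side becomes a sum over $H$--orbits of pairs $(v,x)$, and pairs with $x\notin\Sing(\Q)$ may be included since they contribute nothing. Thus
\[\ind(\Q)\le\sum_{i=0}^k\ \sum_{[x]\in D/H_{v_i}}(\mu_{v_i}(x)+c_{v_i}(x)-2)_+,\]
with equality if $k=0$. The term $i=0$ equals $I_0$. Let $i\ge1$. The function $c_{v_i}$ vanishes off $R_i$, so the points outside $R_i$ give the sum appearing in $I_i$. For $x\in R_i\cap\Sing(\Q)$ the summand is at most $\mu_{v_i}(x)+(c_{v_i}(x)-2)_+$, and $\mu_{v_i}(x)=\#(S_ix\cap\Q(Z_{e_i}))$ by (b). By Lemma \ref{lem:area}, these points contribute at most $\#(\Q(Z_{e_i})\cap R_i)-2\chi(S_i)$ in total.
\end{proof}

In view of \eqref{eq:chi}, it remains to show that $\sum_iI_i\le2r+2k-2$.

\subsection{Admissible systems and their refinements}
The sets $\Q(Z_e)$ may have infinitely many components, so we approximate them.

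\begin{definition}
An \emph{admissible system} is a family $\A=(A_e)$ of closed subsets of $D$, indexed by the oriented edges of $T$, such that for all $e$ and all $h\in H$,
\[A_{he}=hA_e,\qquad \Q(Z_e)\subset A_e\subset\hull\Q(Z_e),\qquad b(A_e)<\infty.\]
Its \emph{complexity} is $\alpha(\A)=\sum_{e\in\mathcal E}b(A_e)$. Its \emph{refinement} $\A'=(A'_e)$ is defined by
\[A'_{\bar e}=\Q(Z_v)\cup\bigcup_{f\in E(v)\setminus\{e\}}A_f\qquad\text{for }e\in E(v).\]
\end{definition}

Let $\A$ be admissible and fix $i\in\{0,\dots,k\}$. By \eqref{eq:partition}, the sets $A_f$ with $f\in E(v_i)$ cover $D\setminus R_i$. If $i\ge1$, the diameters of the $Z_f$ tend to $0$ and these sets accumulate only on $Z_{v_i}$. Since $\Q$ is uniformly continuous and small sets have small hulls, every neighborhood of $R_i$ contains all but finitely many of the $A_f$. So for every $i$ the cover is locally finite on $D\setminus R_i$, and the sets $A'_{\bar e}$ are closed.

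For $x\notin R_i$, and with respect to the root $R_i$, put
\[m_i(x)=\#\{f\in E(v_i):x\in A_f\},\qquad
m_i^-(x)=\#\{f\in E(v_i):A_f\text{ continues below }x\}.\]
Only finitely many components of the sets $A_f$ come near $x$, and each meets $[x,R_i]$ in a closed connected set. Hence:
\begin{equation}\label{eq:germ}
\begin{minipage}{0.8\textwidth}
there is a nondegenerate initial subarc $\sigma$ of $[x,R_i]$, disjoint from $R_i$, such that $A_f\cap\sigma$ is $\varnothing$, $\{x\}$ or $\sigma$ for every $f\in E(v_i)$.
\end{minipage}
\end{equation}
As the $A_f$ cover $\sigma$, we have $1\le m_i^-(x)\le m_i(x)<\infty$. Define the $H_{v_i}$--invariant function
\begin{equation}\label{eq:delta}
\delta_i(x)=(m_i(x)-2)_+-(m_i^-(x)-2)_+=\#\{j\ge3: m_i^-(x)<j\le m_i(x)\}.
\end{equation}
We also define $m_0(x_0)$ by the formula above. The analogues of the $I_i$ for the system $\A$ are
\[J_0(\A)=(m_0(x_0)-2)_++\sum_{x\in U_0}\delta_0(x),\qquad
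J_i(\A)=b(A_{e_i}\cap R_i)+\sum_{[x]\in U_i}\delta_i(x)\quad(i\ge1).\]
The following identity is the central step of the proof.

\begin{proposition}\label{prop:identity}
If $\A$ is admissible, then so is $\A'$, and
\[\sum_{i=0}^kJ_i(\A)=2r+2k-2+\alpha(\A)-\alpha(\A').\]
\end{proposition}

\begin{proof}
The family $\A'$ is equivariant and consists of closed sets, and it satisfies the required inclusions by \eqref{eq:partition}. That its members have finitely many components will follow from the count.

Fix $i$ and $x\notin R_i$, and abbreviate $m=m_i(x)$ and $m^-=m^-_i(x)$. All feet are taken with respect to $R_i$. The point $x$ is a foot of $A_e$ for exactly $m-m^-$ edges $e\in E(v_i)$. By \eqref{eq:germ}, it is a foot of $A'_{\bar e}$ if and only if some $A_f$ with $f\ne e$ contains $x$, while no $A_f$ with $f\ne e$ continues below $x$. Since $m^-\ge1$, this happens for exactly one $e\in E(v_i)$ if $m^-=1<m$, and for none otherwise. Checking the three cases $m=1$, $m^-=1<m$ and $m^-\ge2$ gives
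\begin{equation}\label{eq:local}
\#\{e\in E(v_i):x\text{ is a foot of }A_e\}-\#\{e\in E(v_i):x\text{ is a foot of }A'_{\bar e}\}=\delta_i(x)\ge0.
\end{equation}

Take $i=0$. The root $x_0$ lies in $m_0(x_0)\ge1$ of the sets $A_e$ with $e\in E(v_0)$. It lies in $d-1$ of the sets $A'_{\bar e}$ if $m_0(x_0)=1$, and in all $d$ of them otherwise. The difference between these two counts is $(m_0(x_0)-2)_+-(d-2)$. Lemma \ref{lem:feet} and \eqref{eq:local} now give
\begin{equation}\label{eq:vertex0}
\sum_{e\in E(v_0)}\big(b(A_e)-b(A'_{\bar e})\big)=J_0(\A)-(d-2).
\end{equation}

Take $i\ge1$. For $s\in S_i$, the point $x$ is a foot of $A_{se_i}$ if and only if $s^{-1}x$ is a foot of $A_{e_i}$, and likewise for $\A'$. The group $S_i$ acts freely on $D\setminus R_i$ and simply transitively on $E(v_i)$. So the two terms on the left of \eqref{eq:local} count the feet of $A_{e_i}$ and of $A'_{\bar e_i}$ in the orbit $S_ix$. In particular $A'_{\bar e_i}$ has finitely many feet. Since $A'_{\bar e_i}\cap R_i=R_i$ is connected, Lemma \ref{lem:feet} gives
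\begin{equation}\label{eq:vertexi}
b(A_{e_i})-b(A'_{\bar e_i})=J_i(\A)-1.
\end{equation}

Add \eqref{eq:vertex0} and the $k$ equations \eqref{eq:vertexi}. The left sides sum to $\alpha(\A)-\alpha(\A')$, and $(d-2)+k=2r+2k-2$.
\end{proof}

\subsection{Passing to the limit}
Let $\A^0$ be the admissible system $A_e^0=\hull\Q(Z_e)$, and put $\A^{n+1}=(\A^n)'$.

\begin{lemma}\label{lem:shrink}
For each $e$ the sets $A^n_e$ decrease, and $\bigcap_nA^n_e=\Q(Z_e)$.
\end{lemma}

\begin{proof}
We have $A^1_e\subset A^0_e$ by admissibility, and refinement preserves inclusions. So the sets decrease. By induction, $A_e^n\subset\Q(Z_e)\cup\bigcup_fA^0_f$, where $f$ runs over the last edges of the reduced paths of length $n+1$ in $T$ that begin with $e$. For such $f$ we have $Z_f\subset Z_e$, and the rays in $X$ from the origin of $e$ to the points of $Z_f$ share an initial segment of length at least $n$. Thus $A^0_f$ meets $\Q(Z_e)$, and its diameter tends to $0$ as $n\to\infty$, uniformly in $f$. The lemma follows because $\Q(Z_e)$ is closed.
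\end{proof}

\begin{lemma}\label{lem:liminf}
For $0\le i\le k$ we have $I_i\le\liminf_{n\to\infty}J_i(\A^n)$.
\end{lemma}

\begin{proof}
Write $m^n$, $m^{n,-}$ and $\delta^n$ for the functions $m_i$, $m_i^-$ and $\delta_i$ of the system $\A^n$. By Lemma \ref{lem:shrink} and local finiteness, for each $x\notin R_i$ the sequence $m^n(x)$ is nonincreasing and eventually equal to $\mu_{v_i}(x)$.

Let $x\notin R_i$ and $3\le j\le\mu_{v_i}(x)$. The set $\{m^n\ge j\}$ is closed in $D\setminus R_i$ and contains $x$. By (a), the arc $[x,R_i]$ has points $x'$ arbitrarily near $x$ with $\deg(x')\le2$, and each of them satisfies $m^n(x')\le2$ for large $n$. Hence, for large $n$, the component of $x$ in $[x,R_i]\cap\{m^n\ge j\}$ is a possibly degenerate arc $[x,x^{n,j}]$ disjoint from $R_i$, and $x^{n,j}\to x$ as $n\to\infty$. The maximality of this arc gives
\[m^{n,-}(x^{n,j})<j\le m^n(x^{n,j}).\]
Apply this to finitely many distinct pairs $([x],j)$ with $[x]\in U_i$. Since $U_i$ is Hausdorff, the resulting pairs $([x^{n,j}],j)$ are distinct for large $n$. By \eqref{eq:delta},
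\[\sum_{[x]\in U_i}(\mu_{v_i}(x)-2)_+\le\liminf_{n\to\infty}\sum_{[x]\in U_i}\delta^n(x).\]
This settles the case $i=0$.

For $i\ge1$ we must also show that $\#(\Q(Z_{e_i})\cap R_i)\le\liminf_nb(A^n_{e_i}\cap R_i)$. It is enough to see that distinct points $x,x'\in\Q(Z_{e_i})\cap R_i$ lie in distinct components of $A^n_{e_i}\cap R_i$ for large $n$. If they do not, then $[x,x']\subset\Q(Z_{e_i})$ by Lemma \ref{lem:shrink}. Choose a preimage of $x$ and a preimage of $x'$ in the circle $Z_{v_i}$. They cut it into two arcs, and the image of each contains $[x,x']$. Every interior point of $[x,x']$ thus has two preimages in $Z_{v_i}$ and a third in $Z_{e_i}$, contradicting (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:index}]
The numbers $\alpha(\A^n)$ are positive integers, so $\alpha(\A^{n+1})\ge\alpha(\A^n)$ for infinitely many $n$. For these $n$, Proposition \ref{prop:identity} gives $\sum_iJ_i(\A^n)\le2r+2k-2$. Hence $\sum_iI_i\le2r+2k-2$ by Lemma \ref{lem:liminf}. Now apply Lemma \ref{lem:localize} and \eqref{eq:chi}.
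\end{proof}

For free groups the same identity decides when the index is maximal. This is a topological counterpart of the characterization of trees of surface type in \cite{CH}.

\begin{proposition}\label{prop:equality}
In Theorem \ref{th:index}, suppose that $H=F_N$. Then $\ind(\Q)=2N-2$ if and only if the image of every clopen subset of $\partial F_N$ has finitely many components.
\end{proposition}

\begin{proof}
Clopen sets are finite unions of sets $Z_e$, so the condition says that $b(\Q(Z_e))<\infty$ for all $e$. Recall that $\ind(\Q)=I_0$.

If the condition holds, then $\A=(\Q(Z_e))$ is admissible and $\A'=\A$. Hence $J_0(\A)=2N-2$. For this system $m_0=\mu_{v_0}$, and $m_0^-\le2$ by (a). Therefore $J_0(\A)=I_0$.

Conversely, suppose that $I_0=2N-2$. By Lemma \ref{lem:liminf} and Proposition \ref{prop:identity}, the sequence $\alpha(\A^n)$ is eventually nonincreasing, so it is bounded by some $M$. Among any $M+1$ points of $\Q(Z_e)$, some two lie in the same component of $A_e^n$ for infinitely many $n$. The arc between them then lies in $\Q(Z_e)$ by Lemma \ref{lem:shrink}. Thus $b(\Q(Z_e))\le M$.
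\end{proof}

\section{Singular points over a point of $\partial\Gamma$}\label{sec:singular}

\begin{convention}\label{conv}
In this section we fix a sequence \eqref{eq:ses} of infinite hyperbolic groups, a point $z\in\partial\Gamma$, and a geodesic ray $(\gamma_n)_{n\ge0}$ from $1$ to $z$. We also fix a visual metric $\rho$ on $\partial H$. Let $\Theta$ be the space of ordered triples of distinct points of $\partial H$, and let $\Theta_t\subset\Theta$ be the compact set of triples whose pairwise distances are at least $t>0$. The action of $H$ on $\Theta$ is properly discontinuous and cocompact. Fix $\epsilon>0$ with $H\Theta_{3\epsilon}=\Theta$.
\end{convention}

Our aim is to verify the hypotheses of Theorem \ref{th:index} for the map $\Q_z$. We use the following form of Mosher's construction of sections \cite{Mos}.

\begin{definition}
A \emph{track} of $\tau\in\Theta$ is a sequence $(s_n)_{n\ge0}$ in $G$ with $\pi(s_n)=\gamma_n$ and $s_n^{-1}\tau\in\Theta_\epsilon$ for all $n$. It is \emph{wide} if $s_n^{-1}\tau\in\Theta_{3\epsilon}$ for all $n$.
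\end{definition}

Every triple has a wide track, and the terms of a track may be chosen independently of one another. By proper discontinuity, only finitely many $g\in G$ satisfy both $|\pi(g)|\le1$ and $g\Theta_\epsilon\cap\Theta_\epsilon\ne\varnothing$. Let $L$ bound their lengths. If $(s_n)$ and $(s'_n)$ are tracks of the same triple, then $s_n^{-1}s_{n+1}$ and $s_n^{-1}s'_n$ are among these elements. Since $\pi$ is $1$--Lipschitz, we obtain
\begin{equation}\label{eq:track}
|n-m|\le d_G(s_n,s_m)\le L|n-m|\qquad\text{and}\qquad d_G(s_n,s'_n)\le L.
\end{equation}
Thus tracks are uniform quasigeodesic rays in $G$.

The next lemma and its corollary have counterparts for trees of spaces in \cite[Section 3]{BHLM} and \cite[Chapter 8]{KS}. We prove them directly from Mitra's definition of $\Lambda_z$.

\begin{lemma}\label{lem:converge}
If $\tau=(p,q,w)\in\Theta$ and $(p,q)\in\Lambda_z$, then every track of $\tau$ converges to the point $y=\ct(p)=\ct(q)$.
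\end{lemma}

\begin{proof}
By \eqref{eq:track} it suffices to treat one wide track $(s_n)$. Take $h$, $n_i$ and $g_i$ from Lemma \ref{lem:periodic}, and put $p_i=g_ih^{-\infty}$ and $q_i=g_ih^{\infty}$. For large $i$ the triple $\tau_i=(p_i,q_i,w)$ lies in $\Theta$, and $\tau_i\to\tau$. Choose a track $(s^i_n)_n$ of $\tau_i$ with $s^i_n=s_n$ whenever $s_n^{-1}\tau_i\in\Theta_\epsilon$. For each fixed $n$ we then have $s_n^i=s_n$ for all large $i$.

We claim that the points $a_i=s^i_{n_i}$ converge to $y$. The element $u_i=g_i^{-1}a_i$ lies in $H$, and the points $u_i^{-1}h^{-\infty}=a_i^{-1}p_i$ and $u_i^{-1}h^{\infty}=a_i^{-1}q_i$ are at least $\epsilon$ apart. A geodesic of $H$ joining them therefore passes uniformly close to $1$. It follows that $u_i$ stays a bounded distance from $\langle h\rangle$, and so $a_i$ stays a bounded distance in $G$ from $g_i\langle h\rangle$. The cosets $g_i\langle h\rangle$ are uniform quasigeodesics in $G$, with endpoints $\ct(p_i)$ and $\ct(q_i)$. Both endpoints tend to $y$, which proves the claim.

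For fixed $n$ and large $i$, the point $s_n$ lies on the uniform quasigeodesic $s^i_0,\dots,s^i_{n_i}$ from $s_0$ to $a_i$. Hence the Gromov product $(s_n\cdot a_i)_{s_0}$ is at least $n-C$, with $C$ independent of $n$ and $i$. Letting $i\to\infty$ and then $n\to\infty$ shows that $s_n\to y$.
\end{proof}

\begin{corollary}\label{cor:zeta}
Let $y\in\partial G$ have $\deg(y)\ge2$. There is a unique $\zeta(y)\in\partial\Gamma$ such that $\Lambda_{\zeta(y)}$ contains a pair of points of $(\ct)^{-1}(y)$. Moreover:
\begin{enumerate}
\item the set $(\ct)^{-1}(y)$ is a fiber of $\Q_{\zeta(y)}$;
\item every quasigeodesic ray in $G$ converging to $y$ projects to a sequence converging to $\zeta(y)$;
\item $\zeta(gy)=\pi(g)\zeta(y)$ for all $g\in G$;
\item no infinite-order element of $H$ fixes $y$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{th:mitra}, each pair of distinct points of the fiber lies in some $\Lambda_{z'}$. Lemma \ref{lem:converge}, applied to $z'$, gives a quasigeodesic ray converging to $y$ whose projection converges to $z'$. Any other quasigeodesic ray converging to $y$ lies at finite Hausdorff distance from this one, so its projection also converges to $z'$. Thus $z'$ depends only on $y$. This proves uniqueness and (2), and (1) follows from Theorems \ref{th:mitra} and \ref{th:field}. Item (3) follows from (2). Finally, if $h\in H$ has infinite order and fixes $y$, then one of the quasigeodesic rays $(h^{\pm n})_{n\ge0}$ converges to $y$. Its projection is constant, contradicting (2).
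\end{proof}

To rule out arcs of singular points, we show that a point of $\partial H$ which starts away from a singular triple stays away from it, as seen from a track.

\begin{lemma}\label{lem:separate}
There is $\eta>0$ with the following property. Let $(p_1,p_2,p_3)\in\Theta$ be contained in a fiber of $\Q_z$, and let $(s_n)$ be a wide track of it. Then for all $q\in\partial H$, $n\ge0$ and $j\in\{1,2,3\}$,
\[\rho(s_n^{-1}p_j,s_n^{-1}q)<\eta\quad\Longrightarrow\quad\rho(s_0^{-1}p_j,s_0^{-1}q)<\epsilon.\]
\end{lemma}

\begin{proof}
By symmetry we may take $j=1$. Suppose that $\rho(s_0^{-1}p_1,s_0^{-1}q)\ge\epsilon$. Since the track is wide, $s_0^{-1}q$ is also at distance at least $\epsilon$ from one of $s_0^{-1}p_2$ and $s_0^{-1}p_3$, say the first. Then $\tau'=(p_1,p_2,q)$ has a track $(s'_n)$ with $s'_0=s_0$.

By Lemma \ref{lem:converge}, both tracks converge to $\ct(p_1)$. They are uniform quasigeodesic rays with the same origin and the same limit, so their Hausdorff distance is at most a constant $C$ depending only on $G$ and $L$. If $d_G(s_n,s'_m)\le C$, then $|n-m|\le C$ because $\pi$ is $1$--Lipschitz. Hence $d_G(s_n,s_n')\le C+LC$ for all $n$. It follows that $s_n^{-1}\tau'$ lies in the compact subset $\bigcup_{|g|\le C+LC}g\Theta_\epsilon$ of $\Theta$. Choose $\eta$ so that this subset is contained in $\Theta_\eta$.
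\end{proof}

\begin{proposition}\label{prop:finite}
The set $\Sing_z=\{y\in\partial G:\deg(y)\ge3,\ \zeta(y)=z\}$ is a finite union of $H$--orbits.
\end{proposition}

\begin{proof}
This set is $H$--invariant by Corollary \ref{cor:zeta}(3). Cover $\partial H$ by $M$ sets of diameter less than $\eta$, and consider any $M^3+1$ points of $\Sing_z$. For each of them choose a triple in its fiber and a wide track of that triple. By the pigeonhole principle, two of the points, say $y$ and $y'$, have triples $\tau=(p_j)$, $\tau'=(p'_j)$ and tracks $(s_n)$, $(s'_n)$ such that
\[\rho\big(s_n^{-1}p_j,(s'_n)^{-1}p'_j\big)<\eta\qquad(j=1,2,3)\]
for infinitely many $n$. For these $n$ put $h_n=s_n(s'_n)^{-1}\in H$. Lemma \ref{lem:separate}, with $q=h_np'_j$, gives $\rho(s_0^{-1}p_j,s_0^{-1}h_np'_j)<\epsilon$ for each $j$. Since $s_0^{-1}\tau\in\Theta_{3\epsilon}$, we conclude that $s_0^{-1}h_n\tau'\in\Theta_\epsilon$.

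By proper discontinuity the $h_n$ take finitely many values. So some $h\in H$ satisfies $s_n=hs'_n$ for infinitely many $n$, and Lemma \ref{lem:converge} gives $y=hy'$. There are therefore at most $M^3$ orbits.
\end{proof}

\section{Fibers of the Cannon--Thurston map}\label{sec:fibers}

\subsection{The index inequality and the size of fibers}

\begin{theorem}\label{th:ct-index}
Let $1\to H\to G\to\Gamma\to1$ be an exact sequence of infinite hyperbolic groups and let $z\in\partial\Gamma$. Then $H_y$ is finite for each $y\in\Sing_z$, and
\[\sum_{[y]\in\Sing_z/H}\frac{\deg(y)-2}{|H_y|}\le-2\chi(H).\]
\end{theorem}

\begin{proof}
By Theorem \ref{th:mitra}, the map $\ct$ factors through $\Q_z$. By Corollary \ref{cor:zeta}, the induced map $D_z\to\partial G$ restricts to an $H$--equivariant bijection $\Sing(\Q_z)\to\Sing_z$ that preserves degrees.

Let $H_0\le H$ be as in Theorem \ref{th:structure}. Then $\Q_z$ is an $H_0$--equivariant map from $\partial H_0=\partial H$ onto $D_z$, which is a dendrite by Theorem \ref{th:field}. The set $\Sing(\Q_z)$ is countable by Proposition \ref{prop:finite}, so it contains no nondegenerate arc. The torsion-free group $H_0$ acts freely on it by Corollary \ref{cor:zeta}(4). Theorem \ref{th:index} therefore gives
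\[\sum_{[y]\in\Sing_z/H_0}(\deg(y)-2)\le-2\chi(H_0).\]
For $y\in\Sing_z$ we have $H_y\cap H_0=1$, so $H_y$ is finite. As $H_0$ is torsion-free, $H_y$ acts freely on the cosets $H_0\backslash H$. The orbit $Hy$ is thus a union of $[H:H_0]/|H_y|$ orbits of $H_0$. Dividing the inequality by $[H:H_0]$ completes the proof.
\end{proof}

\begin{theorem}\label{th:main}
Let $1\to H\to G\to\Gamma\to1$ be an exact sequence of infinite hyperbolic groups with $H$ torsion-free. Then every $y\in\partial G$ satisfies
\[1\le\deg(y)\le 2-2\chi(H).\]
In particular, $\deg(y)\le 2N$ whenever $H$ is free of rank $N$.
\end{theorem}

\begin{proof}
The lower bound is the surjectivity of $\ct$. Since $\chi(H)<0$, the upper bound holds if $\deg(y)\le2$. Otherwise apply Theorem \ref{th:ct-index} with $z=\zeta(y)$. For the last assertion, $\chi(F_N)=1-N$.
\end{proof}

\begin{remark}
If $H$ has torsion, the same argument gives $\deg(y)\le2-2\nu\chi(H)$, where $\nu$ is the largest order of a finite subgroup of $H$. This bound again depends only on $H$.
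\end{remark}

\subsection{Rational points}

\begin{corollary}\label{cor:rational}
Let $1\to H\to G\to\Gamma\to1$ be an exact sequence of infinite hyperbolic groups and let $y\in\partial G$ have $\deg(y)\ge3$. Then $y$ is rational if and only if $\zeta(y)$ is rational.
\end{corollary}

\begin{proof}
If $y=g^\infty$, then $\pi(g)^n\to\zeta(y)$ by Corollary \ref{cor:zeta}(2), so $\zeta(y)$ is rational.

For the converse we follow the argument of \cite{KL,DKT}. Suppose that $z=\zeta(y)$ equals $\pi(g)^\infty$ for some $g\in G$. By Corollary \ref{cor:zeta}(3), the element $g$ permutes the finitely many $H$--orbits in $\Sing_z$. Hence $hg^m$ fixes $y$ for some $h\in H$ and $m\ge1$. This element has infinite order, since its image in $\Gamma$ does. So $y=(hg^m)^{\pm\infty}$ is rational.
\end{proof}

\section{Sharpness of the bound}\label{sec:sharp}

For every $N\ge3$ there is a hyperbolic group $F_N\rtimes\Z$ whose Cannon--Thurston map has a fiber with $2N$ points; see the discussion following Theorem A of \cite{KL}. To treat kernels with surface factors, we glue fibered $3$--manifolds along closed orbits of their suspension flows.

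\begin{theorem}\label{th:sharp}
Let $H=S_1*\dots*S_k*F_r$, where $k\ge1$, $r\ge0$, and each $S_i$ is the fundamental group of a closed orientable hyperbolic surface. Then there are a hyperbolic group $G=H\rtimes\Z$ and a point $y\in\partial G$ with $\deg(y)=2-2\chi(H)$.
\end{theorem}

\begin{proof}
We use three standard facts about a pseudo-Anosov homeomorphism of a closed surface. Its periodic points are dense. A lift to $\mathbb H^2$ fixes at most one point. A lift that fixes an $m$--pronged point and each of its prongs has $m$ attracting fixed points on the circle at infinity, where $m=2$ at a regular point (see \cite{CB}).

Let $g_i$ be the genus of the $i$th surface. By \cite{MS}, this surface has a pseudo-Anosov homeomorphism $f_i$ with a single singularity, which has $4g_i-2$ prongs. After passing to powers, we may assume that each $f_i$ fixes all prongs of its singularity, and that $f_1$ also fixes $r$ distinct regular points together with their prongs. Let $M_i\cong S_i\rtimes\Z$ be the group of all lifts of powers of $f_i$. It is torsion-free, and it is hyperbolic by Thurston's theorem \cite{Ota}. Let $t_i\in M_i$ be a lift of $f_i$ fixing a point over the singularity. Let $a_1,\dots,a_r\in M_1$ be lifts of $f_1$ fixing points over the $r$ regular fixed points.

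Each of these elements maps to $1\in\Z$, so it generates a maximal cyclic subgroup. The elements $t_1,a_1,\dots,a_r$ are pairwise nonconjugate in $M_1$, because their fixed points lie over different fixed points of $f_1$. Hence $\langle t_1\rangle,\langle a_1\rangle,\dots,\langle a_r\rangle$ form a malnormal family in $M_1$, and $\langle t_i\rangle$ is malnormal in $M_i$. Define
\[G=\big\langle M_1,\dots,M_k,\ t,\ x_1,\dots,x_r\ \big|\ t=t_i\ (1\le i\le k),\ \ t=x_ja_jx_j^{-1}\ (1\le j\le r)\big\rangle.\]
This is the fundamental group of a bipartite graph of groups with cyclic edge groups: a vertex $\langle t\rangle$ is joined to each $M_i$ by one edge, and to $M_1$ by $r$ further edges. A segment of length $3$ in the Bass--Serre tree has an interior vertex of type $M_i$, so its pointwise stabilizer is trivial by malnormality. The splitting is thus acylindrical with quasiconvex edge groups, and $G$ is hyperbolic by the combination theorem \cite{BF}.

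Write $a_j=u_jt_1$ with $u_j\in S_1$. The last relations become $tx_jt^{-1}=x_ju_j$. Hence $G=H\rtimes\langle t\rangle$, where $H=S_1*\dots*S_k*\langle x_1,\dots,x_r\rangle$.

The circles $\partial S_1,\dots,\partial S_k,x_1\partial S_1,\dots,x_r\partial S_1$ in $\partial H$ are pairwise disjoint and $t$--invariant. The restriction of $t$ to $\partial S_i$ has $4g_i-2$ attracting fixed points. Its restriction to $x_j\partial S_1$ is conjugate to that of $a_j$ to $\partial S_1$, and so has two. Let $p$ be any of these points. Its basin of attraction in its circle is infinite, so by Theorem \ref{th:main} the basin contains a point $q$ with $\ct(q)\ne t^{-\infty}$. Then
\[\ct(p)=\lim_{n\to\infty}\ct(t^nq)=\lim_{n\to\infty}t^n\ct(q)=t^\infty.\]
Using \eqref{eq:chi}, we conclude that
\[\deg(t^\infty)\ge\sum_{i=1}^k(4g_i-2)+2r=2-2\chi(H).\]
Theorem \ref{th:main} gives the opposite inequality.
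\end{proof}

\begin{remark}[Normality is needed]\label{rem:normal}
The finiteness theorem of \cite{BHLM} also covers vertex groups of hyperbolic graphs of hyperbolic groups with quasi-isometrically embedded edge groups. There no bound can depend on the vertex group alone. Indeed, let $P=F_N\rtimes\Z$ be hyperbolic with a Cannon--Thurston fiber of size $2N$. Embed $F_N$ as a malnormal subgroup of $F_2$, and put $G=F_2*_{F_N}P$. The group $F_2$ is hyperbolic relative to $F_N$, so $G$ is hyperbolic relative to $P$ \cite[Theorem 0.1]{Dah}. Hence $G$ is hyperbolic and $P$ is quasiconvex in it \cite{Osi}. Since $G$ is an HNN extension of $F_2$ over $F_N$, the Cannon--Thurston map $\partial F_2\to\partial G$ exists \cite{MitTrees}. Its restriction to $\partial F_N$ factors through $\partial F_N\to\partial P$. It therefore has a fiber with at least $2N$ points, and $N$ is arbitrary.
\end{remark}

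\end{document}
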